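\documentclass[11pt]{article}
\usepackage{a4}
\usepackage{amssymb,amsmath,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\newcommand{\heading}[1]{\medskip\par\noindent{\bf #1}}
\newcommand{\proofend}{\hfill$\Box$\par\smallskip}
\newcommand{\K}{{\sf K}}
\renewcommand{\L}{{\sf L}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\TT}{\mathcal{T}}
\newcommand{\GG}{\mathcal{G}}
\newcommand{\eps}{\varepsilon}
\newcommand{\lk}{\mathop{\mathrm{lk}}}

\title{On the size of the gap between\\ Leray number and collapsibility}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A simplicial complex is \emph{$d$-Leray} if its induced subcomplexes
have no homology in dimensions $\ge d$. It is \emph{$k$-collapsible}
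if it can be dismantled by successive deletions of free faces with at
most $k$ vertices.

Matou\v{s}ek and Tancer exhibited $2d$-Leray complexes that are not
$(3d-1)$-collapsible, and asked whether collapsibility is bounded in
terms of the Leray number.

We show that for every fixed $d\ge3$ the largest collapsibility of a
$d$-Leray complex on $n$ vertices is $(\log n)^{\Theta(1)}$: it is at
least $(\log n)^{1/3-o(1)}$ and at most $O(\log n)$. The lower bound
is exponentially beyond what the absence of small free faces can give,
since we also prove that every $d$-Leray complex has a free face with
$O(\log\log n)$ vertices.
\end{abstract}

\section{Introduction}

\heading{\boldmath $d$-representability. }
The \emph{nerve} of a finite family of sets records which subfamilies
have a common point. Nerves of convex sets in $\R^d$ are called
\emph{$d$-representable}. Many Helly-type theorems are statements about
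these complexes, and they often remain true for the two larger classes
defined next; see the surveys \cite{Tan13,PP26}.

\heading{\boldmath $d$-collapsibility and $d$-Leray complexes. }
All complexes are finite, and a \emph{facet} is a maximal face. A face
$\sigma$ is \emph{free} if only one facet contains it. An
\emph{elementary $k$-collapse} deletes all faces containing some free
face $\sigma$ with $|\sigma|\le k$. A \emph{$k$-collapse} of $\K$ is a
sequence of such steps that deletes every face, including the empty
one. The \emph{collapsibility} $\gamma(\K)$ is the least $k$ for which
a $k$-collapse exists, and $\gamma_0(\K)\le\gamma(\K)$ is the least
size of a free face. The complex $\K$ is \emph{$d$-Leray} if
$\tilde H_i(\K[W];\Q)=0$ for all induced subcomplexes $\K[W]$ and all
$i\ge d$. The least such $d$ is the \emph{Leray number} $\lambda(\K)$.

By a theorem of Wegner \cite{Weg75}, $d$-representable complexes are
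$d$-collapsible, and $\lambda\le\gamma$. Matou\v{s}ek and Tancer
\cite{MT09} found linear gaps in both implications: $d$-collapsible
complexes that are not $(2d-2)$-representable, and complexes with
$\lambda=2d$ and $\gamma=\gamma_0=3d$. They asked whether either gap
can be bounded. Tancer \cite{Tan10} answered the first question by
showing that $2$-collapsible complexes may require arbitrarily large
dimension. For the second gap we know of no published improvement of
the factor $3/2$.

\heading{Results. }
We determine the growth of the second gap up to the value of an
exponent. Let $\Gamma_d(n)$ be the maximum of $\gamma(\K)$ over all
$d$-Leray complexes with at most $n$ vertices.

\begin{theorem}\label{t:main}\

{\rm (a) } For every $k\ge2$ there is a $3$-Leray complex with
$2^{O(k^3\log^3k)}$ vertices that is not $k$-collapsible. Hence, for
all $d\ge3$,
$$
\Gamma_d(n)=\Omega\Bigl(\frac{(\log n)^{1/3}}{\log\log n}\Bigr).
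$$

{\rm (b) } Every $d$-Leray complex $\K$ with $n\ge3$ vertices satisfies
$$
\gamma(\K)\le(d+1)^2\ln(n+1)\qquad\mbox{and}\qquad
\gamma_0(\K)\le C_d\ln\ln n,
$$
where $C_d$ depends only on $d$.
\end{theorem}

The first bound in (b) is a routine halving argument. The second shows
that the method of \cite{MT09}, which estimates $\gamma$ by $\gamma_0$,
cannot give more than $O(\log\log n)$ for fixed $d$. In particular, the
complexes in (a) do have small free faces, and the obstruction appears
only in later steps.

We control the later steps by a Tverberg-type property, which holds for
every complex occurring in a $k$-collapse.

\begin{proposition}\label{p:tverberg}
Let $\tau_1,\ldots,\tau_{4k+5}$ be faces of a $k$-collapsible complex
$\L$. Then there are disjoint nonempty index sets $S_0,S_1,S_2$ with
$\bigcup_{s=0}^2\bigcap_{i\in S_s}\tau_i\in\L$.
\end{proposition}

So the survival of some faces can force the survival of others. By
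iterating this, we make a short list of faces, the terminals, protect a
much longer list. We then cone copies of the complex from the terminals
of other copies, in a cyclic pattern. This raises the expected size of
the free face needed to delete a certain random face. Since there are
few terminals, few copies suffice, and the process can be repeated
$5k$ times.

The bound on $\gamma_0$ comes from the following statement.

\begin{proposition}\label{p:light}
For every $d$ there are $\delta>0$ and $M_0$ such that every $d$-Leray
complex with $M\ge M_0$ facets has a face with at most $d+1$ vertices
that lies in fewer than $M^{1-\delta}$ facets.
\end{proposition}

Proposition~\ref{p:tverberg} is deduced from the topological Tverberg
theorem of B\'ar\'any, Shlosman and Sz\H{u}cs \cite{BSS81}; Chase et
al.\ \cite{CCHMY24} use a topological Radon theorem in a similar spirit
for extremal concept classes. Proposition~\ref{p:light} combines the
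weak $\eps$-nets of Alon et al.\ \cite{AKMM02} with a homological
relative of Karasev's central point theorem \cite{Kar12}. Repeated
polynomial shrinking also underlies the doubly logarithmic bounds for
teaching sets in \cite{MSWY15}.

\heading{Open problems. }
We have not found the exact order of $\Gamma_d(n)$: for $d\ge3$ the
exponent of $\log n$ lies between $1/3$ and $1$. Is it $1$, at least in
the limit of large $d$? Our construction also does not cover $d=2$, and
it would be interesting to know whether $\Gamma_2(n)=O(\log\log n)$.

\section{Tverberg Partitions and Gates}

Given a $k$-collapse of $\K$ and a face $\tau$, the \emph{base}
$b(\tau)\subseteq\tau$ is the free face used in the step that deletes
$\tau$.

\begin{lemma}\label{l:restrict}
Let $\rho$ and $W$ be disjoint sets. A $k$-collapse of $\K$ induces a
$k$-collapse of $\{\tau\subseteq W:\rho\cup\tau\in\K\}$ in which the
base of $\tau$ is $b(\rho\cup\tau)\setminus\rho$.
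\end{lemma}

\begin{proof}
A step with free face $\sigma$ and facet $F$ affects this complex only
if $\rho\subseteq F$ and $\sigma\setminus\rho\subseteq W$. In that case
it acts as the step with free face $\sigma\setminus\rho$ and facet
$F\cap W$.
\end{proof}

\heading{Proof of Proposition~\ref{p:tverberg}. }
We write $\Delta_S$ for the simplex with vertex set $S$. First we build
a finite CW complex $X$ of dimension at most $k$ with subcomplexes
$X_v$ such that $X_\tau:=X\cap\bigcap_{v\in\tau}X_v$ is contractible
for $\tau\in\L$ and empty for $\tau\notin\L$.

We run a $k$-collapse backwards. For a simplex, a single point will do.
Suppose that the faces between $\sigma\ne\emptyset$ and $F$ are to be
restored. For nonempty $\eta\subseteq\sigma$ the spaces
$X_{F\setminus\eta}$ are contractible and increase with $\eta$. Hence
there is a cellular map $f\colon\Delta_\sigma\to X$ with
$f(\Delta_\eta)\subseteq X_{F\setminus\eta}$. Attach a cone
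$a*\Delta_\sigma$ along its base by $f$, and for every
$\eta\subseteq\sigma$ put the cell $a*\Delta_\eta$ into those $X_v$
with $v\in F\setminus\eta$. Only the spaces $X_\tau$ with
$\tau\subseteq F$ change. If $\sigma\subseteq\tau$, then $X_\tau$ turns
from $\emptyset$ into $\{a\}$. Otherwise it gains the simplex
$a*\Delta_{\sigma\setminus\tau}$, attached along one facet, and stays
contractible. This completes the construction.

Put $\tau_S=\bigcap_{i\in S}\tau_i$. By contractibility again, there is
a map from the simplex on $\{1,\ldots,4k+5\}$ to $X$ taking each face
$\Delta_S$ into $X_{\tau_S}$. The space $X$ embeds in $\R^{2k+1}$. By
\cite{BSS81}, under every continuous map of a $(2D+2)$-dimensional
simplex to $\R^D$ some three disjoint faces have a common image point.
With $D=2k+1$ we get $S_0,S_1,S_2$ such that
$X_{\tau_{S_0}\cup\tau_{S_1}\cup\tau_{S_2}}\ne\emptyset$.
\proofend

From now until the end of Section~\ref{s:lower}, $k$ is a sufficiently
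large integer. Let $q$ be the least power of $2$ with $q\ge k^3$, and put
$$
\F=\F_q,\qquad m=8(4k+5),\qquad \eps=m/q .
$$
Let $U$ be the space of polynomials over $\F$ of degree less than $m$.
We identify it additively with $\F_2^r$, where $r=m\log_2q=O(k\log k)$.
For $\theta\in\F$ and $u\in U$, let $\alpha_\theta(u)$ and
$\beta_\theta(u)$ be the first two coordinates of $u(\theta)$ in a fixed
basis of $\F$ over $\F_2$. Both are $\F_2$-linear in $u$. Set
$s_\theta(u)=2$ if $\alpha_\theta(u)=1$, and
$s_\theta(u)=\beta_\theta(u)\in\{0,1\}$ otherwise.

A \emph{gate} is a family of sets $B_u=B_u^0\cup B_u^1\cup B_u^2$,
$u\in U$, called \emph{blocks}, each written as a union of three
\emph{parts}. Its \emph{transversals} are the sets
$$
I_\theta=\bigcup_{u\in U}B_u^{s_\theta(u)},\qquad\theta\in\F .
$$

\begin{lemma}\label{l:gate}
For every gate and every $k$-collapsible complex $\L$,
$$
\Pr_u[B_u\in\L]\ge\Pr_\theta[I_\theta\in\L]-\eps,
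$$
where $u$ and $\theta$ are uniformly distributed.
\end{lemma}

\begin{proof}
We may assume that $I_\theta\in\L$ for all $\theta$ in a set $\Theta$ of
size $m$, since otherwise the right-hand side is negative. By
interpolation, the word
$((\alpha_\theta(u),\beta_\theta(u)))_{\theta\in\Theta}$ is uniformly
distributed over all $4^m$ words. Call a word bad if it comes from some
$u$ with $B_u\notin\L$.

Any $4k+5$ elements of $\Theta$ contain sets $S_0,S_1,S_2$ as in
Proposition~\ref{p:tverberg}, applied to the faces $I_\theta$. If
$s_\theta(u)=s$ for all $s$ and all $\theta\in S_s$, then
$B_u^s\subseteq\bigcap_{\theta\in S_s}I_\theta$, and so $B_u\in\L$.
Thus the bad words omit some pattern on every set of $4k+5=m/8$
positions. By the Karpovsky--Milman extension of the Sauer--Shelah
lemma \cite{KM78}, such a set has at most
$\sum_{i<m/8}\binom mi3^{m-i}$ words. By Hoeffding's inequality this is
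a fraction of at most $e^{-m/32}\le\eps$ of all words.
\end{proof}

\section{\boldmath $3$-Leray Complexes of Large Collapsibility}
\label{s:lower}

Here we prove Theorem~\ref{t:main}(a). Every vertex in this section is
red or blue, and copies of a vertex inherit its color. A set is
\emph{mixed} if it has vertices of both colors. A complex is
\emph{two-sided} if all monochromatic sets of its vertices are faces.
The \emph{completion} of a collection of complexes is their union with
all monochromatic sets added.

\begin{lemma}\label{l:glue}
Suppose that every node $y$ of a graph carries a two-sided $3$-Leray
complex $\K_y$, and every edge $yz$ carries a common face $F_{yz}$ of
$\K_y$ and $\K_z$. Suppose that for every mixed
$\tau\in\bigcup_y\K_y$, the nodes with $\tau\in\K_y$ and the edges with
$\tau\subseteq F_{yz}$ form a tree. Then the completion $\K$ of the
$\K_y$ is $3$-Leray.
\end{lemma}

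\begin{proof}
Fix a vertex set $W$. For a two-sided $\L$, let $C(\L)$ be the chain
complex of $\L[W]$ modulo its monochromatic faces. These faces form at
most two disjoint simplices, so $H_i(C(\L))\cong H_i(\L[W])$ for
$i\ge2$. After orienting the edges we obtain a sequence of chain complexes
$$
0\to\bigoplus_{yz}C(2^{F_{yz}})\to\bigoplus_yC(\K_y)\to C(\K)\to0 .
$$
It is exact, because the terms belonging to one mixed face form the
augmented chain complex of a tree. The left complex has no homology in
dimensions $\ge2$, and the middle one has none in dimensions $\ge3$.
Hence $H_i(\K[W])=0$ for $i\ge3$.
\end{proof}

A \emph{system} consists of a two-sided $3$-Leray complex $\K$, a random
face $\pi$ of $\K$ (the \emph{probe}), and a nonempty list of faces of
$\K$ (the \emph{terminals}). Terminals may be empty or repeated. We say
that the system has
\begin{itemize}
\item \emph{strength $s$} if ${\bf E}\,|b(\pi)|\ge s$ in every
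$k$-collapse of $\K$;
\item \emph{error $\delta$} if
$\Pr[\pi\in\L]\ge\Pr[t\in\L]-\delta$ for every $k$-collapsible complex
$\L$, where $t$ is a uniformly random terminal.
\end{itemize}
If the strength exceeds $k$, then $\K$ has no $k$-collapse.

\begin{lemma}\label{l:transfer}
Consider a system on $\K$ of strength $s$ and error $\delta$. Let $\K'$
be a two-sided $3$-Leray complex containing disjoint copies of $\K$ as
induced subcomplexes. Suppose that the terminals of the copies are
arranged into gates, each of them serving as a block exactly once.
Suppose that each transversal of each gate is assigned to a face that
contains it, taken from a list $\TT'$ of faces of $\K'$, and that all
members of $\TT'$ receive equally many transversals. Then $\K'$, the
probe $\pi'$ of a uniformly random copy, and $\TT'$ form a system of
strength $s$ and error $\delta+\eps$.
\end{lemma}

\begin{proof}
The strength follows from Lemma~\ref{l:restrict} with $\rho=\emptyset$.
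Suppose that a $k$-collapsible $\L$ contains a fraction $p$ of $\TT'$.
Then it contains a fraction at least $p$ of the transversals, and by
Lemma~\ref{l:gate} a fraction at least $p-\eps$ of the blocks.
Averaging over the copies gives $\Pr[\pi'\in\L]\ge p-\eps-\delta$.
\end{proof}

Let $g$ be the least positive integer with $2^g\ge15k(g+2)+r+6$, and put
$$
H=2^g,\qquad e=5k(g+2),\qquad E=\F^H,\qquad T=|E|.
$$
Then $H=O(k\log k)$, $\log T=O(k\log^2k)$, and $|U|\le q^e\le T$. We
also regard $E$ as an extension field of $\F$.

We organize terminals in two ways. A system is \emph{separated with
$q^c$ types} if its terminals are $t(\xi)$, $\xi\in E$, and
$t(\xi)\cap t(\xi')=\emptyset$ whenever $\xi\ne\xi'$ and
$\kappa(\xi)=\kappa(\xi')$. Here the \emph{type} $\kappa(\xi)\in\F^c$
consists of the first $c$ coordinates of $\xi$.

Next, for $h\ge1$ and $u=(u_1,\ldots,u_r)\in U$ let
$$
X_h=\F^{5h+2e}\times(\F^h)^{r+1},\qquad
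W_u=\{(\xi,u_1\xi,\ldots,u_r\xi):\xi\in\F^h\}.
$$
We view $W_u$ as a subspace of the second factor of $X_h$, and call its
cosets \emph{lines of direction $u$}. Lines of different directions
have at most one common point. A system is \emph{linear of width $h$}
if its terminals are $t_\nu(x)$, where $\nu$ ranges over a set of types
and $x\in X_h$, and if the following holds for every type $\nu$:
\begin{itemize}
\item the \emph{support} $\{x:v\in t_\nu(x)\}$ of each vertex $v$ is
empty, a point, or a line;
\item the supports of a red vertex and of a blue vertex are never lines
of the same direction.
\end{itemize}

The next lemma gains strength but produces many terminals.

\begin{lemma}\label{l:gain}
Suppose that there is a separated system with $n$ vertices, $q^c$ types
$(c<e)$, strength $s$ and error $\delta$. Then there is a linear system
of width $H$ with at most $T^{O(r)}(n+2)$ vertices, $q^{c+1}$ types,
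strength $s+\frac14-\delta$ and error $\delta+\eps$.
\end{lemma}

\begin{proof}
\emph{Step 1: coning.}
Consider the digraph on $\Z_4\times E\times E$ with arcs
$$
(i,\xi,\eta)\to(i+1,\xi',\eta')\qquad\mbox{whenever }\eta+\eta'=\xi\xi'.
$$
We call $i$ the layer of $j=(i,\xi,\eta)$ and set
$\kappa(j)=\kappa(\xi)$. Every node has exactly one out-neighbor for
each value of $\xi'$, and two nodes have at most one common
out-neighbor. Since the equation is symmetric, the arcs are partitioned
into directed cycles $(0,P)\to(1,P')\to(2,P)\to(3,P')\to(0,P)$.

For every node $j$ take a new copy of the given system, with complex
$\K_j$, vertex set $V_j$, probe $\pi_j$ and terminals $t_j(\xi)$. Take
also a new red vertex $a_j$ and a new blue vertex $a'_j$. For
$j=(i,\xi,\eta)$ let
$$
O_j=\{a_j,a'_j\}\cup\bigcup_{j'\to j}t_{j'}(\xi).
$$
Because the system is separated,
\begin{equation}\label{e:disjoint}
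O_j\cap O_{j'}=\emptyset\qquad
\mbox{if $j\ne j'$ and $\kappa(j)=\kappa(j')$.}
\end{equation}
Let $\K^+$ be the completion of the joins $2^{O_j}*\K_j$. Its terminals
are all sets $O_j\cup t_j(\xi)$, and its probe is $\pi^+=O_j\cup\pi_j$
for a uniformly random $j$.

We apply Lemma~\ref{l:glue} to these joins, with an arc carrying the
terminal that it contributes to its head. A mixed face inside one $V_j$
belongs to $\K_j$, and the nodes and arcs containing it form a star
centered at $j$. In particular, $\K^+[V_j]=\K_j$. Any other mixed face
$\tau$ lies on no arc and in only one node. This is clear if $\tau$
contains some $a_j$ or $a'_j$. Otherwise $\tau$ meets two sets
$V_{j_1},V_{j_2}$. If $j_1,j_2$ lie in one layer, the node is their
common out-neighbor; if not, it is the head of the arc between them.
So $\K^+$ is $3$-Leray.

The error is still $\delta$. Indeed, given $\L$, we apply the error
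bound of the $j$th copy to $\{\tau\subseteq V_j:O_j\cup\tau\in\L\}$,
which is $k$-collapsible by Lemma~\ref{l:restrict}, and average over $j$.

To estimate the strength, fix a $k$-collapse of $\K^+$.
Lemma~\ref{l:restrict} with $\rho=O_j$ and $W=V_j$ gives
${\bf E}\,|b(\pi^+)\setminus O_j|\ge s$. Let $w_j$ be the number of the
step that deletes $O_j$, and let $\L_j$ be the complex left after it.
The $w_j$ are distinct, since $\{a_j,a'_{j'}\}$ is not a face for
$j\ne j'$. If $j\to j'$ and $w_{j'}>w_j$, then the terminal carried by
this arc is a subset of $O_{j'}$ and belongs to $\L_j$. Each directed
$4$-cycle has such an arc. As $\L_j$ is $k$-collapsible, the error
bounds of the copies give $\Pr[\pi_j\in\L_j]\ge\frac14-\delta$ for a
random $j$. The face $\pi^+$ contains $O_j$, so it is deleted, together
with its base, no later than in step $w_j$. Hence $\pi_j\in\L_j$
implies that $b(\pi^+)\not\subseteq\pi_j$, that is, $b(\pi^+)$ meets
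$O_j$. So $\K^+$ has strength $s+\frac14-\delta$.

\smallskip
\emph{Step 2: making the system linear.}
Write a node as $j=(\kappa(j),\bar j)$, where $\bar j$ lists its
remaining coordinates and takes $4T^2/q^c$ values. Let $Z$ be the field
of order $q^{5H+2e+c}/(4T^2)$. The pairs $(\bar j,z)$ with $z\in Z$ can
be identified with the points of $\F^{5H+2e}$. Since
$|Z|\ge T^3/4\ge4T^2$, we can regard both $U$ and the set of nodes as
subsets of $Z$.

Take a copy of $\K^+$ for each triple $(u,\Lambda,y)$, where $u\in U$,
$\Lambda$ is a line of direction $u$ in $E^{r+1}$, and $y\in Z$. There
are $|U|T^r|Z|=T^{O(r)}$ copies. For every node $j$, every $z\in Z$ and
every $x=(x_0,\ldots,x_r)\in E^{r+1}$ form a gate $(j,z,x)$. Its block
$B_u$ is the terminal $O_j\cup t_j(x_0)$ of the copy
$(u,\,x+W_u,\,z+ju)$. The parts $B_u^0,B_u^1,B_u^2$ are the red vertices
of $O_j$, the blue vertices of $O_j$, and $t_j(x_0)$. Every terminal of
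every copy is a block exactly once.

Let $\K'$ be the completion of the copies together with one simplex for
each gate, spanned by all its blocks. Two copies $(u,\Lambda,y)$ and
$(u',\Lambda',y')$ take part in at most one common gate: necessarily
$u\ne u'$, and then $x\in\Lambda\cap\Lambda'$ and $y-y'=j(u-u')$
determine the gate. Join each gate to its copies by edges carrying the
blocks. A mixed face inside one copy is a face of that copy and gives a
star; any other mixed face lies in a single gate. So the copies are
induced, and $\K'$ is $3$-Leray by Lemma~\ref{l:glue}. We take the
transversals themselves as the new terminals. Lemma~\ref{l:transfer}
gives the required strength and error.

It remains to define the types. Write
$\alpha_\theta(u)=\sum_{i=1}^r\alpha_{\theta,i}u_i$ with
$\alpha_{\theta,i}\in\F_2$, and set
$A_\theta(x)=\sum_{i=1}^r\alpha_{\theta,i}x_i\in E$. Along a line of
direction $u$ we have
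\begin{equation}\label{e:line}
A_\theta(x)=\alpha_\theta(u)\,x_0+{\rm const}.
\end{equation}
The transversal $I_\theta$ of the gate $(j,z,x)$ gets the type
$$
\bigl(\theta,\ \kappa(j)+\kappa(A_\theta(x))\bigr)\in\F\times\F^c .
$$
The transversals of one type are then indexed by
$(\bar j,z,x)\in X_H$. Fix a type and a vertex $v$ of the copy
$(u,\Lambda,y)$. Every transversal containing $v$ has $x\in\Lambda$ and
$z=y-ju$.

If $\alpha_\theta(u)=1$, then $v$ can occur only through
$v\in t_j(x_0)$. This determines $j$, and by (\ref{e:line}) the type
determines $\kappa(x_0)$. As the original system is separated, at most
one $x_0$ is possible. So the support of $v$ has at most one point.

If $\alpha_\theta(u)=0$, then $v$ can occur only through $v\in O_j$. By
(\ref{e:line}) the type determines $\kappa(j)$, independently of
$x\in\Lambda$, and by (\ref{e:disjoint}) at most one $j$ is possible.
So the support is empty or the whole line
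$\{(\bar j,z)\}\times\Lambda$. In the latter case $\beta_\theta(u)=0$ if
$v$ is red, and $\beta_\theta(u)=1$ if $v$ is blue. Thus red and blue
vertices use different directions, and the system is linear.
\end{proof}

Now we reduce the number of terminals by merging transversals.

\begin{lemma}\label{l:halve}
Suppose that there is a linear system of width $2h$ with $n$ vertices,
$q^c$ types $(c<e)$, strength $s$ and error $\delta$. Then there is a
linear system of width $h$ with at most $T^2n$ vertices, $q^{c+1}$
types, strength $s$ and error $\delta+\eps$.
\end{lemma}

\begin{proof}
Let $Y=\F^{5h+e}\times(\F^h)^{r+1}$, and let $Z$ be the field of order
$q^e$. Then $X_{2h}=Y\times Y$ and $X_h=Z\times Y$. Every nonempty
support is a coset of $W\times W$, where $W\subseteq Y$ is zero or some
$W_u$. For $\theta\in\F$ define
$$
\phi_\theta\colon Y\times Y\to Y,\qquad
\phi_\theta(x',x'')=x'+\theta x''.
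$$
This map takes a coset of $W\times W$ onto a coset of $W$. For
$\theta\ne\theta'$ the pair $(\phi_\theta,\phi_{\theta'})$ is a linear
bijection of $Y\times Y$ that preserves $W\times W$. Therefore, for
every support $S$,
\begin{equation}\label{e:product}
(\phi_\theta,\phi_{\theta'})(S)=\phi_\theta(S)\times\phi_{\theta'}(S).
\end{equation}

Regard $U$ and the set of types as subsets of $Z$. Take a copy of the
system for each $(u,y)\in U\times Z$. For every type $\nu$, every
$z\in Z$ and every $x\in X_{2h}$ form a gate $(\nu,z,x)$. Its block
$B_u$ is the terminal $t_\nu(x)$ of the copy $(u,\,z+\nu u)$. The parts
of this block are its red vertices, its blue vertices, and $\emptyset$.
For $\bar x\in Y$ let the new terminal $t_{(\nu,\theta)}(z,\bar x)$ be
the union of the transversals $I_\theta$ of all gates $(\nu,z,x)$ with
$\phi_\theta(x)=\bar x$. If a vertex has support $S$ in type $\nu$, then
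its copy in $(u,y)$ has support $\emptyset$ or
$\{y-\nu u\}\times\phi_\theta(S)$ in type $(\nu,\theta)$. So the new
terminals satisfy both conditions of linearity.

Let $\K'$ be the completion of the copies, the simplices spanned by the
gates, and the simplices spanned by the new terminals. These are the
nodes for Lemma~\ref{l:glue}. Join each gate to its copies by edges
carrying the blocks, and to its $q$ new terminals by edges carrying the
transversals. Let $\tau$ be a mixed face.

Suppose first that $\tau$ lies in one copy. A new terminal meets each
copy in a monochromatic set, so it does not contain $\tau$. A gate
containing $\tau$ contains it in a block. Hence $\tau$ is a face of the
copy and gives a star. In particular, the copies are induced.

Suppose now that $\tau$ meets two copies. They determine $\nu$ and $z$
for all gates and new terminals containing $\tau$. For $v\in\tau$ let
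$S_v$ be the support, in type $\nu$, of the vertex of which $v$ is a
copy. The gate $(\nu,z,x)$ contains $\tau$ exactly if
$x\in\bigcap_vS_v$. The terminal $t_{(\nu,\theta)}(z,\bar x)$ contains
$\tau$ exactly if $\bar x\in\bigcap_v\phi_\theta(S_v)$ and $\theta$
selects the color of $v$ in the block of $v$ for every $v\in\tau$.
Since $\tau$ is mixed, each of these intersections has at most one
point. If $\bigcap_vS_v=\{x\}$, then every terminal containing $\tau$
has $\bar x=\phi_\theta(x)$, and the transversal joining it to the gate
$(\nu,z,x)$ contains $\tau$. So we get a star. If
$\bigcap_vS_v=\emptyset$, then by (\ref{e:product}) the set
$\bigcap_v\phi_\theta(S_v)$ is nonempty for at most one $\theta$, and we
get a single node.

Thus $\K'$ is $3$-Leray, and Lemma~\ref{l:transfer} finishes the proof.
\end{proof}

\heading{Proof of Theorem~\ref{t:main}(a). }
It suffices to treat large $k$. We start with the complex
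$\{\emptyset\}$, the empty probe, and $T$ empty terminals. This is a
separated system with one type, strength $0$ and error $0$.

In one round we take a separated system with $q^c$ types, apply
Lemma~\ref{l:gain}, and then apply Lemma~\ref{l:halve} $g$ times. The
result is linear of width $1$ with $q^{c+g+1}$ types. We split each type
into $q$ types according to the first coordinate of the factor
$\F^{r+1}$ of $X_1$. A line has exactly one point for each value of this
coordinate, so terminals of the same type are now disjoint. As long as
$c+g+2\le e$, the number of terminals is a power of $q$ not exceeding
$q^{3e+r+6}\le T$. We raise it to exactly $T$ by taking the completion
of disjoint copies, keeping the types and using the probe of a random
copy. By Lemmas~\ref{l:glue} and~\ref{l:restrict} this is a system with
the same strength and error. All types have equally many terminals, so
after reindexing it is separated with $q^{c+g+2}$ types.

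By the choice of $e$ we can perform $5k$ rounds. The error never exceeds
$5k(g+1)\eps=O(k^{-1}\log k)$, which is less than $\frac1{20}$. So each
round adds more than $\frac15$ to the strength, and the final complex is
not $k$-collapsible. Each round multiplies $n+2$ by at most
$T^{O(r+g)}$, where $n$ is the current number of vertices. Hence in the
end $\log n=O(kr\log T)=O(k^3\log^3k)$.
\proofend

\section{Free Faces of Leray Complexes}

In this section we prove Proposition~\ref{p:light} and
Theorem~\ref{t:main}(b). Let $\K$ be a $d$-Leray complex on a set $V$ of
$n$ vertices. We use four known facts.

\begin{itemize}
\item[(i)] The links of $\K$ are $d$-Leray \cite{KM06}.
\item[(ii)] For a set $\GG$ of faces of $\K$, the subsets of $\GG$ whose
union is a face of $\K$ form a $d$-Leray complex
(\cite{AKMM02}; see also \cite[Section~3]{CKV19}).
\item[(iii)] There are $c_1,c_2\ge1$, depending only on $d$, with the
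following property. If a family of subsets of a finite set $P$ has a
$d$-Leray nerve, and each member has at least $|P|/t$ elements, then
some $c_1t^{c_2}$ or fewer elements of $P$ meet all members
\cite{AKMM02}.
\item[(iv)] Let $J\subseteq\Q[x_v:v\in V]$ be generated by the monomials
$\prod_{v\notin F}x_v$, where $F$ runs over the facets. By Hochster's
formula \cite[Corollary~1.40]{MS05}, the $i$th module in the minimal
free resolution of $J$ has $\dim\tilde H_{i-1}(\lk\sigma;\Q)$ generators
of multidegree $V\setminus\sigma$ for each $\sigma\in\K$, and no others.
By (i), the resolution has length at most $d$.
\end{itemize}

\begin{lemma}\label{l:count}
The complex $\K$ has at most $(n+1)^{d+1}$ facets.
\end{lemma}

\begin{proof}
We may assume that $\K$ is not a simplex and that $n>d+1$. By (iv) and
the Auslander--Buchsbaum formula, the quotient by $J$ has a regular
sequence of $n-d-1$ linear forms. Modulo these forms the minimal
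generators of $J$ remain minimal. So they become linearly independent
polynomials of degree at most $n$ in $d+1$ variables.
\end{proof}

\begin{lemma}\label{l:central}
Let $N$ be a set of facets, and let
$\GG=\{\bigcap S:S\subseteq N,\ 1\le|S|\le d+1\}$. Let $F$ be a facet
such that every subset of $F$ of size at most $d+1$ lies in a member of
$N$. Then $F$ is a union of members of $\GG$.
\end{lemma}

\begin{proof}
Setting all variables to $1$ in the resolution (iv) gives an augmented
chain complex $R$ over $\Q$, in degrees $0,\ldots,d$. Each basis element
$p$ has a label $\ell(p)\in\K$, the complement of its multidegree. The
labels of the elements occurring in $\partial p$ contain $\ell(p)$. For
$\sigma\in\K$, the span $R_\sigma$ of all $p$ with
$\sigma\subseteq\ell(p)$ is the part of the resolution in multidegree
$V\setminus\sigma$, so it has the homology of a point.

Let $D(p)$ be the set of all $v\in F$ that lie in no $G\in\GG$ with
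$G\subseteq\ell(p)$. If some $D(p)$ is empty, then
$F\subseteq\ell(p)$, hence $F=\ell(p)$, and we are done. Suppose that
all $D(p)$ are nonempty.

For $v\in F$ let $N_v$ consist of the members of $N$ containing $v$, and
put $\Sigma(p)=\bigcup_{v\in D(p)}\Delta_{N_v}$. Any $d+1$ or fewer of
these simplices intersect. By the nerve theorem, $\Sigma(p)$ is nonempty
and has no reduced homology below dimension $d$. Moreover,
$\Sigma(p')\subseteq\Sigma(p)$ whenever $p'$ occurs in $\partial p$. By
induction on the degree we therefore obtain augmentation-preserving
chain maps
$$
\varphi\colon C_*(\Delta_N)\to R,\qquad
\psi\colon R\to C_*(\Delta_N)
$$
with $\varphi(S)\in R_{\bigcap S}$ and $\psi(p)\in C_*(\Sigma(p))$.

By the Hopf trace formula, the alternating sum of the traces of
$\psi\varphi$ is $1$. So there are a simplex $S$ and a basis element $p$
such that $p$ occurs in $\varphi(S)$ and $S$ occurs in $\psi(p)$. Then
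$|S|\le d+1$, $\bigcap S\subseteq\ell(p)$, and $v\in\bigcap S$ for some
$v\in D(p)$. This contradicts the definition of $D(p)$.
\end{proof}

\heading{Proof of Proposition~\ref{p:light}. }
Put $\delta=1/(2c_2(d+1)^2)$, and suppose that every face with at most
$d+1$ vertices lies in at least $M^{1-\delta}$ facets. To each such face
associate the set of facets containing it. By (ii) and (iii), a set $N$
of at most $c_1M^{c_2\delta}$ facets meets all these sets. By
Lemma~\ref{l:central}, every facet $F$ is the union of
$\{G\in\GG:G\subseteq F\}$. These $M$ subsets of $\GG$ are distinct
facets of the complex in (ii). Lemma~\ref{l:count} now gives
$$
M\le\bigl(|N|^{d+1}+1\bigr)^{d+1}=O_d(\sqrt M),
$$
which is false for large $M$.
\proofend

\heading{Proof of Theorem~\ref{t:main}(b). }
Let $M$ be the number of facets of $\K$. We show that
$\gamma(\K)\le(d+1)\ln M$ by induction on $n$. A simplex has $\gamma=0$.
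Otherwise $\K$ has a minimal nonface, which has at most $d+1$ vertices
by the Leray condition. Every facet misses one of them, so some vertex
$v$ lies in at most $\frac d{d+1}M$ facets. A collapse of $\lk v$, with
$v$ added to all its free faces, reduces $\K$ to $\K-v$. This gives the
inequality (see \cite{Tan11})
$$
\gamma(\K)\le\max\{\gamma(\K-v),\ \gamma(\lk v)+1\}.
$$
The complex $\K-v$ has at most $M$ facets, and
$(d+1)\ln\frac d{d+1}\le-1$, so the induction goes through. Together
with Lemma~\ref{l:count} this proves the first bound.

For the second bound, note that
$\gamma_0(\K)\le|\sigma|+\gamma_0(\lk\sigma)$ for every face $\sigma$.
We pass repeatedly to the link of the face provided by
Proposition~\ref{p:light}. Each time we use at most $d+1$ vertices, and
the logarithm of the number of facets is multiplied by at most
$1-\delta$. By Lemma~\ref{l:count}, after $O_d(\ln\ln n)$ steps fewer
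than $M_0$ facets remain. The last link has
$\gamma_0\le\gamma\le(d+1)\ln M_0$.
\proofend

\end{document}
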